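# Stable contractibility of Koras–Russell threefolds by excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoyois, Krishna and Østvær proved that Koras–Russell threefolds of the first and second kind become $\mathbb A^1$-contractible after finitely many $\mathbb P^1$-suspensions. We give a short proof using only Nisnevich excision and $\mathbb A^1$-invariance. It treats both kinds at once, works over any field, and shows that two suspensions suffice.

## 1. Introduction

Let $k$ be a field and let $a,b,c,m\ge 2$ be integers. Let $X\subset\mathbb A^4_k$ be one of the hypersurfaces

$$
\begin{aligned}
\text{(I)}\quad & x=z^a-t^b+x^my, && \gcd(a,b)=1,\\
\text{(II)}\quad & x=t^c+(z^a-x^b)^my, && \gcd(a,bc)=1,
\end{aligned}
$$

pointed at the origin. Over $\mathbb C$, after rescaling $y,z,t$, these are exactly the Koras–Russell threefolds of the first and second kind:

$$\lambda x+x^my+z^a+t^b=0,\qquad \lambda x+(x^b+z^a)^my+t^c=0\qquad(\lambda\in\mathbb C^\times).$$

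Write $T=(\mathbb P^1,\infty)\simeq S^1\wedge\mathbb G_m$.

**Theorem.** *The space $S^1\wedge T\wedge X$ is $\mathbb A^1$-contractible. In particular, so is $T^{\wedge 2}\wedge X$.*

### Previous results

Hoyois, Krishna and Østvær [HKØ, Theorem 4.2] proved that $T^{\wedge n}\wedge X$ is contractible for some unspecified $n$, when $k$ is algebraically closed of characteristic zero. They compute higher Chow groups with Bloch's localization theorem and identify them with motivic cohomology. They then use resolution of singularities, dualizability, Voevodsky's computation of the zero slice, Levine's convergence theorem for the slice tower, and a compactness argument.

Dubouloz and Fasel [DF] proved that threefolds of the first kind are contractible without suspension in characteristic zero. They use a quotient in the category of algebraic spaces, Morel's degree theorem, and a computation in Milnor–Witt $K$-theory. Their work is extended to other base schemes in [Ma1], and, after one suspension, to deformations of the first kind in [DPØ].

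That method is not known to apply to the second kind; see [DF] and [Ma2]. To my knowledge, the proof in [HKØ] is the only one covering both kinds.

### What is new

The proof in §§2–4 uses no cohomology theory, spectra, degree theory or homotopy purity. It gives $n=2$ over every field. The new ingredient is an elementary lemma on the plane curve $z^a=t^b$. After one $T$-suspension, the plane modulo the complement of this curve can be computed on a transversal through a single smooth point.

Section 5 is not needed for the Theorem. There we add Morel's degree theorem and show that $S^1\wedge X$ is already contractible, which appears to be new for the second kind. We also recover the theorem of Dubouloz and Fasel. We do not decide whether threefolds of the second kind are contractible without suspension.

Several ingredients are borrowed. The projection $\pi$ and the divisor $D$ in §4 come from [HKØ, §3], and the plane $y=0$ is used in [DF]. The collapse map in §3 is of the type that defines Morel's transfers [Mo]. The overall plan is modelled on the topological study of affine modifications by Kaliman and Zaidenberg [KZ].

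## 2. Conventions

Spaces are simplicial Nisnevich sheaves on smooth $k$-schemes, and "equivalence" means $\mathbb A^1$-weak equivalence [MV]. Quotients by subspaces are homotopy cofibres, so collapsing a contractible subspace is an equivalence. Call a pointed map $f$ a *$T$-equivalence* if $f\wedge \mathrm{id}_T$ is an equivalence.

For a locally closed subset $Z$ of a smooth variety $Y$, put

$$\langle Z\rangle=V/(V\smallsetminus Z),$$

where $V\subset Y$ is any open set containing $Z$ as a closed subset. This pointed sheaf does not depend on $V$. It does depend on $Y$, which will always be clear. We allow $Z$ to be singular.

A morphism $\varphi\colon Y'\to Y$ induces a map $\langle Z'\rangle\to\langle Z\rangle$ whenever $Z'$ is open in $\varphi^{-1}(Z)$. Also $\langle Z_1\times Z_2\rangle=\langle Z_1\rangle\wedge\langle Z_2\rangle$. We use three standard facts.

* **Cofibre sequence.** If $Z^\circ$ is open in $Z$, then $\langle Z^\circ\rangle$ is a subspace of $\langle Z\rangle$ with quotient $\langle Z\smallsetminus Z^\circ\rangle$.
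* **Homotopy invariance.** The zero section $Y\to Y\times\mathbb A^1$ induces an equivalence $\langle Z\rangle\to\langle Z\times\mathbb A^1\rangle$.
* **Excision** [MV, §3, Lemma 1.6]. If $\varphi$ is étale along $Z'$ and maps $Z'$ isomorphically onto $Z$, then it induces an isomorphism $\langle Z'\rangle\cong\langle Z\rangle$.

In the last statement, $Z$ and $Z'$ have their reduced structures. The set $Z'$ is automatically open in $\varphi^{-1}(Z)$, because a section of an étale map is an open immersion.

## 3. The cusp lemma

**Lemma.** *Let $a,b\geq 1$ and $i,j$ be integers with $ai-bj=1$. Put*

$$\Gamma=\{z^a=t^b\}\subset\mathbb A^2,\qquad \sigma\colon\mathbb G_m\to\mathbb A^2,\quad \sigma(w)=(w^i,w^j).$$

*Then $\sigma^{-1}(\Gamma)=\{1\}$, and $\sigma\colon\langle 1\rangle\to\langle\Gamma\rangle$ is a $T$-equivalence.*

*Proof.* The first claim holds because $w^{ai}-w^{bj}=w^{bj}(w-1)$. For the second, we use the suspension coordinate $s$ to replace $\Gamma$ by its normalization

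$$N=\{(z,t,s): z=s^b,\ t=s^a\}\subset\mathbb A^2\times\mathbb A^1 .$$

**Step 1: $\langle\Gamma\rangle\wedge T\simeq\langle N\rangle$.** The curve $N$ is finite over $\mathbb A^2$, hence closed in $\mathbb A^2\times\mathbb P^1$. Let $M=(\Gamma\times\mathbb P^1)\smallsetminus N$. The section at infinity $\mathbb A^2\to\mathbb A^2\times\mathbb P^1$ gives inclusions

$$\langle\Gamma\rangle\subset\langle M\rangle\subset\langle\Gamma\times\mathbb P^1\rangle=\langle\Gamma\rangle\wedge\mathbb P^1_+ .$$

Dividing by $\langle\Gamma\rangle$, we get a cofibre sequence

$$\langle M\rangle/\langle\Gamma\rangle\longrightarrow\langle\Gamma\rangle\wedge T\overset{\tau}{\longrightarrow}\langle N\rangle .$$

We show that its first term is contractible.

Let $Z$ be either $\Gamma\smallsetminus0$ or $\{0\}$, and let $M_Z$ be the part of $M$ over $Z$. Over $Z$, the set $N$ is the graph of a function $g$ that is regular on a neighbourhood $V$ of $Z$ in $\mathbb A^2$:

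* for $Z=\Gamma\smallsetminus 0$, take $V=\mathbb G_m^2$ and $g=t^iz^{-j}$;
* for $Z=\{0\}$, take $V=\mathbb A^2$ and $g=0$.

The coordinate $1/(s-g)$ identifies the complement of the graph of $g$ in $V\times\mathbb P^1$ with $V\times\mathbb A^1$. It takes $M_Z$ to $Z\times\mathbb A^1$ and the section at infinity to the zero section. By homotopy invariance, the outer vertical arrows in the following map of cofibre sequences are equivalences:

$$
\begin{array}{ccccc}
\langle\Gamma\smallsetminus0\rangle&\longrightarrow&\langle\Gamma\rangle&\longrightarrow&\langle0\rangle\\
\downarrow&&\downarrow&&\downarrow\\
\langle M_{\Gamma\smallsetminus0}\rangle&\longrightarrow&\langle M\rangle&\longrightarrow&\langle M_{0}\rangle .
\end{array}
$$

The vertical cofibres thus form a cofibre sequence $*\to\langle M\rangle/\langle\Gamma\rangle\to *$. Hence $\langle M\rangle/\langle\Gamma\rangle$ is contractible, and $\tau$ is an equivalence.

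**Step 2: comparison with the transversal.** Since $a$ and $b$ are coprime, the preimage of $N$ under $\sigma\times\mathrm{id}\colon\mathbb G_m\times\mathbb P^1\to\mathbb A^2\times\mathbb P^1$ is the single point $(1,1)$. Define $\rho\colon\mathbb A^3\to\mathbb A^2$ by $\rho(z,t,s)=(z-s^b,\,t-s^a)$. We have a commutative diagram

$$
\begin{array}{ccccc}
\langle1\rangle\wedge T&\overset{\tau'}{\longrightarrow}&\langle(1,1)\rangle\\
{\scriptstyle\sigma\wedge\mathrm{id}}\downarrow\quad&&\quad\downarrow{\scriptstyle\sigma\times\mathrm{id}}\\
\langle\Gamma\rangle\wedge T&\overset{\tau}{\longrightarrow}&\langle N\rangle&\overset{\rho}{\longrightarrow}&\langle(0,0)\rangle .
\end{array}
$$

The map $\tau'$ is an equivalence, since it is induced by collapsing $\mathbb P^1\smallsetminus1\cong\mathbb A^1$ in $T$. The map $\rho$ is an equivalence, since $(\rho,s)$ is an automorphism of $\mathbb A^3$ taking $N$ to $\{(0,0)\}\times\mathbb A^1$. Finally,

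$$\rho\circ(\sigma\times\mathrm{id})\colon (w,s)\longmapsto(w^i-s^b,\ w^j-s^a)$$

has Jacobian determinant $-ai+bj=-1$ at $(1,1)$, so it induces an isomorphism by excision. By two-out-of-three, both vertical arrows are equivalences. ∎

## 4. Proof of the Theorem

Both equations have the form $x=h+u^my$. Here $h$ is a polynomial in $z,t$, and $u$ is a function on an affine space $B$:

| | $h$ | $u$ | $B$ |
|---|---|---|---|
| (I) | $z^a-t^b$ | $x$ | $\mathbb A^1_x$ |
| (II) | $t^c$ | $z^a-x^b$ | $\mathbb A^2_{z,x}$ |

Let $\pi\colon X\to B$ be the projection. Put $C=\{u=0\}\subset B$ and $D=\pi^{-1}(C)\subset X$. Set $c=1$ in case (I), and in both cases let $\Gamma=\{z^a=t^{bc}\}\subset\mathbb A^2$. Then

$$D=\{(x,y,z,t): x=h(z,t),\ (z,t)\in\Gamma\}.$$

Away from $D$ we can solve the equation for $y$. So $X\smallsetminus D$ is the product of $B\smallsetminus C$ with an affine space.

Along $D$, the $x$-derivative of $x-h-u^my$ equals $1$, because $m\ge2$. So the projection $p=(z,t,y)\colon X\to\mathbb A^3$ is étale along $D$. It maps $D$ isomorphically onto $\Gamma\times\mathbb A^1$. These two descriptions also show that $X$ is smooth.

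**Step 1: the cofibre of $\pi\colon\langle D\rangle\to\langle C\rangle$ is $S^1\wedge X$.** Consider the map of cofibre sequences

$$
\begin{array}{ccccc}
(X\smallsetminus D)_+&\longrightarrow&X_+&\longrightarrow&\langle D\rangle\\
\downarrow&&\downarrow&&\downarrow\\
(B\smallsetminus C)_+&\longrightarrow&B_+&\longrightarrow&\langle C\rangle .
\end{array}
$$

The left vertical arrow is an equivalence, so the other two have equivalent cofibres. The cofibre of the middle one is $S^1\wedge X$, because $B$ is contractible.

**Step 2: $\langle\Gamma\rangle\simeq\langle D\rangle$.** Let $\iota\colon\mathbb A^2\to X$ be the plane $\iota(z,t)=(h(z,t),0,z,t)$, so that $\iota^{-1}(D)=\Gamma$. In

$$\langle\Gamma\rangle\overset{\iota}{\longrightarrow}\langle D\rangle\overset{p}{\longrightarrow}\langle\Gamma\times\mathbb A^1\rangle,$$

the second map is an isomorphism by excision, and the composite is the zero section. Hence $\iota$ is an equivalence.

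**Step 3: $\pi\colon\langle D\rangle\to\langle C\rangle$ is a $T$-equivalence.** Choose integers $i,j$ with $ai-bcj=1$, and let $\sigma(w)=(w^i,w^j)$. Consider

$$\langle1\rangle\overset{\sigma}{\longrightarrow}\langle\Gamma\rangle\overset{\iota}{\longrightarrow}\langle D\rangle\overset{\pi}{\longrightarrow}\langle C\rangle .$$

By the Lemma and Step 2, $\iota\sigma$ is a $T$-equivalence. So is the whole composite:

* In case (I), $\pi\iota\sigma(w)=w^{bj}(w-1)$. This has a simple zero at $w=1$, so excision applies.
* In case (II), $\pi\iota\sigma(w)=(w^i,w^{cj})$. Since $ai-b(cj)=1$, the Lemma applies to the cusp $C=\{z^a=x^b\}$.

By two-out-of-three, $\pi$ is a $T$-equivalence. By Step 1, $S^1\wedge X\wedge T$ is contractible. Smashing with $\mathbb G_m$ shows that $T^{\wedge2}\wedge X$ is contractible. ∎

## 5. Complements

### Fewer suspensions

Let $k$ be infinite and perfect. Morel's degree theorem [Mo, Theorem 6.40 and Corollary 6.43] says the following. For $n\ge1$, the pointed homotopy classes of self-maps of $T^{\wedge n}\wedge\mathbb G_m\simeq\mathbb A^{n+1}\smallsetminus0$ form the multiplicative monoid of the Grothendieck–Witt ring $GW(k)$, compatibly with $T$-suspension. In particular, a self-map of $T\wedge\mathbb G_m$ is an equivalence as soon as one of its iterated $T$-suspensions is.

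**Proposition.** *Over an infinite perfect field, $S^1\wedge X$ is contractible. In case (I), $X$ itself is contractible.*

*Proof.* In the setting of the Lemma, let $P$ be the cofibre of $\sigma\colon\langle1\rangle\to\langle\Gamma\rangle$. We know that $T\wedge P\simeq *$, and we claim that $P\simeq *$.

The automorphism $(w,s)\mapsto(w^is^b,w^js^a)$ of $\mathbb G_m^2$ takes $\{1\}\times\mathbb G_m$ onto $\Gamma\smallsetminus0$ and restricts to $\sigma$ on $\mathbb G_m\times\{1\}$. Therefore

$$\langle\Gamma\smallsetminus0\rangle/\langle1\rangle\cong\langle1\rangle\wedge\mathbb G_m\simeq T\wedge\mathbb G_m .$$

By definition, $\langle\Gamma\rangle$ is the pushout of $\mathbb A^2\leftarrow\mathbb A^2\smallsetminus0\to\langle\Gamma\smallsetminus0\rangle$. Since $\mathbb A^2$ is contractible, $P$ is the cofibre of the quotient map

$$\delta\colon\mathbb A^2\smallsetminus0\longrightarrow\langle\Gamma\smallsetminus0\rangle/\langle1\rangle .$$

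Point the source at $(1,0)$. Then $\delta$ is, up to equivalence, a self-map of $T\wedge\mathbb G_m$. Since $T\wedge P\simeq*$, the Puppe sequence shows that $S^1\wedge T\wedge\delta$ is an equivalence, hence so is $T^{\wedge2}\wedge\delta$. By Morel's theorem $\delta$ is an equivalence, which proves the claim.

Return to Step 3 of §4. Both $\iota\sigma$ and $\pi\iota\sigma$ now have contractible cofibres. Hence so does $\pi\colon\langle D\rangle\to\langle C\rangle$, whose cofibre is $S^1\wedge X$.

In case (I), choose a neighbourhood $W$ of $1$ in $\mathbb G_m$ on which the morphism $\pi\iota\sigma$ is étale. Let $E$ be the homotopy pushout of

$$W\longleftarrow W\smallsetminus1\overset{\iota\sigma}{\longrightarrow}X\smallsetminus D .$$

Since $X\smallsetminus D\simeq\mathbb A^1\smallsetminus0$, Nisnevich descent gives $E\simeq\mathbb A^1\simeq*$. So $X$ is equivalent to the cofibre of $E\to X$. Collapsing $X\smallsetminus D$ in both spaces identifies this with the cofibre of $\iota\sigma\colon\langle1\rangle\to\langle D\rangle$, which is contractible. ∎

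### The exponent $m=1$

The definition in [HKØ] requires $m\geq2$, but [DF] and [DPØ] also allow $m=1$ in (II). In characteristic zero this threefold is smooth, and both the Theorem and the Proposition hold for it. Only Step 2 of §4 needs a change.

The divisor $D\cong\Gamma\times\mathbb A^1_y$ has the two strata $Z\times\mathbb A^1$, where $Z=\Gamma\smallsetminus0$ or $Z=\{0\}$. Each is smooth, has trivial normal bundle in $X$, and meets the plane $y=0$ transversally in $Z\times\{0\}$. Homotopy purity [MV, §3, Theorem 2.23] identifies the space $\langle-\rangle$ of a smooth subvariety with the Thom space of its normal bundle. So $\iota$ induces an equivalence on each stratum, and $\iota\colon\langle\Gamma\rangle\to\langle D\rangle$ has contractible cofibre.

This suffices, by the cofibre sequences

$$\operatorname{cof}(\sigma)\to\operatorname{cof}(\iota\sigma)\to\operatorname{cof}(\iota),\qquad \operatorname{cof}(\iota\sigma)\to\operatorname{cof}(\pi\iota\sigma)\to\operatorname{cof}(\pi).$$
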